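\documentclass[a4paper,12pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\cF}{\check{\mathbf F}_0}
\newcommand{\pr}{\mathit{Pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\it Proof}.\quad}
\newcommand{\QED}[1]{\hspace*{\fill}$\square$\ref{#1}.\medskip}

\begin{document}

\begin{center}
{\bf\LARGE The Holomorphic Volume Form\vspace{8pt}\\ and Lawson's Foliation}
\vspace{14pt}\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{120mm}
We give a short proof of Mitsumatsu's theorem that Lawson's foliation on $S^5$, and its analogues for $\tilde E_7$ and $\tilde E_8$, carry smooth leafwise symplectic forms. Outside the tube the form is the real part of the holomorphic volume form of the Milnor fibres, pulled back by a map which collapses the tube onto the link. A one-line identity extends it across the compact leaf.
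\end{minipage}
\end{center}

\setcounter{section}{-1}
\section{\large Introduction}

The subject of this article is a new proof of the following result of Mitsumatsu \cite{Mi1}.
\medskip

\noindent{\bf Theorem A} (Theorem \ref{main})\quad
For each simple elliptic singularity $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ in $\C^3$, the codimension one foliation of $S^5$ obtained from its Milnor fibration by Lawson's construction has a smooth leafwise symplectic structure. This includes Lawson's own foliation, which comes from the Fermat cubic.
\medskip

Inverting the form along the leaves gives the Poisson version.
\medskip

\noindent{\bf Corollary B}\quad
Each of these foliations is the symplectic foliation of a regular Poisson structure of rank $4$ on $S^5$.
\medskip

Lawson's foliation \cite{L} has one compact leaf, which bounds a tube around the link. Outside the tube the Milnor fibres spiral towards this leaf. The tube is easy to treat. The difficulty is that the symplectic form which a Milnor fibre inherits from $\C^3$ expands along the end, and so has no limit on the compact leaf.

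In \cite{Mi1} this form is made periodic by re-embedding the fibre, adding a small closed 2-form found by a Mayer--Vietoris argument, and interpolating with a large constant. Mori \cite{Mo} starts from a normal form for a contact form adapted to the open book and adds the same kind of closed 2-form; see also \cite{Mi2}. Kasuya, Kodama, Mitsumatsu and Mori \cite{KKMM} construct a foliated Lefschetz fibration and apply Gompf's theorem. General constructions of symplectic foliations are developed in the theses \cite{OT,W,T}.

Our proof rests on two observations. First, the real part $\omega$ of the holomorphic volume form of the Milnor fibres is already closed, non-degenerate and invariant under the monodromy, and it has only a logarithmic pole along the link. Secondly, $\omega$ need not be put in a normal form near this pole. We pull it back by a smooth map $\Phi:S^5\to S^5$ which collapses the tube onto the link, at a rate such that the singular factor $d\log|f|$ becomes $-d\arg f$ on the spiralling leaves. The pole then disappears, and the resulting formula continues into the tube. No cohomological argument, Moser argument or choice of small and large coefficients is needed, and the three singularities are treated at once.

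Several ingredients are not new. The construction on the tube is the one in \cite{Mi1}. The picture of Milnor fibres accumulating on a quotient of the cone $f=0$, with flat functions used for gluing, appears in the work of Meersseman and Verjovsky on leafwise complex structures \cite{MV}. For $\tilde E_6$, the form $\omega$ comes from the classical logarithmic 2-form on $\C P^2$ with pole along a cubic, a basic example of a stable generalized complex structure \cite{CG}. Logarithmic forms have been used to produce symplectic foliations in \cite{OT,CG,PW}, and constructions from stable generalized complex structures, due to Cavalcanti and Crainic, are announced in \cite{C}. We have not been able to compare our argument in detail with that work or with \cite{OT,W,T}, and we claim no priority for the use of the logarithmic form. What we contribute is the direct passage from $\omega$ to the foliation by means of $\Phi$.

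Section \ref{review} fixes the foliation and Section \ref{tube} deals with the tube. Section \ref{outer} proves the theorem, using two properties of $\omega$ which are checked in Section \ref{natural}. The remarks in Section \ref{remarks} are not used in the proof.

\section{\large Review of Lawson's Foliation}\label{review}

The singularities $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ are defined by the polynomials
$$
f=Z_0^{m/w_0}+Z_1^{m/w_1}+Z_2^{m/w_2}+\lambda Z_0Z_1Z_2 ,
$$
where $(w_0,w_1,w_2)=(1,1,1)$, $(1,1,2)$, $(1,2,3)$ respectively,
\begin{equation}\label{CY}
m=w_0+w_1+w_2 ,
\end{equation}
and $\lambda$ is any constant for which the origin is the only critical point. Let $t\in\C^\times$ act by $Z_j\mapsto t^{w_j}Z_j$, so that $f$ has weight $m$. We regard
$$
V=(w_0Z_0,\,w_1Z_1,\,w_2Z_2),\qquad R=iV
$$
as real vector fields on $\C^3$. They satisfy $df(V)=mf$ and $df(R)=imf$. The field $V$ is transverse to the unit sphere $S^5$, and $R$ is tangent to it and generates the weighted Hopf flow. On $S^5$ write $f=re^{i\theta}$. Where $r>0$ we have
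\begin{equation}\label{hopf}
dr(R)=0,\qquad d\theta(R)=m .
\end{equation}

Put $\cF=f^{-1}(0)\setminus\{0\}$, and let $N=\cF\cap S^5$ be the link. The Milnor fibration is $\theta:S^5\setminus N\to S^1=\R/2\pi\Z$. Since $df(V)=0$ along $N$, zero is a regular value of $f|_{S^5}$. For small $\varepsilon>0$ we may therefore identify $\{r\le\varepsilon\}$ with $N\times D^2_\varepsilon$, in such a way that $f$ is the second projection and the first projection $\pr$ is the identity on $N$. Any such identification will do.

The weights are pairwise coprime and $\cF$ misses the coordinate axes, so $\C^\times$ acts freely on $\cF$. The quotient $E=\cF/\C^\times=N/S^1$ is, as is well known, an elliptic curve $\C/\Lambda$. Let $x:E\to S^1$ be one of a pair of linear angular coordinates on $E$. We also write $x$ for the induced fibration $N\to S^1$ and for $x\circ\pr$.

Choose $0<r_0<r_1<r_2<\varepsilon$ and smooth functions $g,h$ on $[0,\varepsilon]$ with
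$$
\begin{array}{ll}
g=0\quad(r\le r_0), &\qquad h=1\quad(r\le r_1),\\
g>0\quad(r>r_0), &\qquad h=0\quad(r\ge r_2).
\end{array}
$$
The foliation $\La$ is defined on two components.
\begin{itemize}
\item On the {\it Milnor component} $\{r\ge r_0\}$ it is given by $h\,dr+g\,d\theta=0$ for $r\le\varepsilon$ and by $d\theta=0$ for $r\ge r_2$.
\item On the {\it tube component} $W=\{r\le r_0\}$ it is the pull-back of a standard Reeb component $\F_R$ under the fibration
$$
\pi=(x,f):W\to S^1\times D^2_{r_0}.
$$
\end{itemize}
As usual the leaves of $\F_R$ are tangent to the boundary to infinite order, so the two parts form a smooth foliation. Its compact leaf $\partial W=N\times S^1$ is a Kodaira--Thurston nil-manifold. For $f=Z_0^3+Z_1^3+Z_2^3$ this is Lawson's foliation as described in \cite[\S1]{Mi1}, where the function $g$ has the opposite sign.

\begin{rem}{\rm\quad
Taking $x$ linear loses nothing. Any smooth pair of angular coordinates on the torus $E$ is isotopic to a linear pair, and the isotopy lifts to $N$. Performing it in the factor $N$, as $r$ decreases from $\varepsilon$ to $r_2$, gives a diffeomorphism of $S^5$ which preserves $f$ and matches the two foliations.}
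\end{rem}

\section{\large Symplectic Forms on the Tube Component}\label{tube}

\begin{df}{\rm\quad
A {\it leafwise symplectic structure} on a foliation $\F$ is a smooth section of $\bigwedge^2T^*\F$ which is closed and non-degenerate on every leaf.}
\end{df}

Let $c\ne0$ be a complex constant, to be fixed below, and put $f_j=\partial f/\partial Z_j$. On $\C^3\setminus\{0\}$ consider the smooth forms
$$
\Theta=c\,dZ_0\wedge dZ_1\wedge dZ_2,\qquad
\sigma=c\,\frac{\sum_{j\in\Z/3}\overline{f_j}\,dZ_{j+1}\wedge dZ_{j+2}}{|f_0|^2+|f_1|^2+|f_2|^2},\qquad
\xi=\iota_V\sigma .
$$
By construction
\begin{equation}\label{division}
df\wedge\sigma=\Theta .
\end{equation}
Define real forms by $\kappa=m\re\sigma$ and $\xi=\xi_1+i\xi_2$. Their restrictions to $S^5$, denoted by the same letters, are smooth on the whole sphere.

\begin{lem}\label{link}{\rm\quad
On $N$ the forms $\kappa,\xi_1,\xi_2$ are closed, and $(\xi_1+t\xi_2)\wedge\kappa$ is a volume form for every $t\in\R$. For a suitable $c$ we have $\xi_1+\xi_2=dx$ on $N$.}
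\end{lem}

\pf
Where $f_2\ne0$, (\ref{division}) shows that $\sigma-c\,dZ_0\wedge dZ_1/f_2$ is divisible by $df$. So $\sigma$ restricts to $c\,dZ_0\wedge dZ_1/f_2$ on this part of $\cF$, and similarly where $f_0\neq0$ or $f_1\ne0$. Thus $\sigma|_{\cF}$ is a nowhere vanishing holomorphic 2-form on a complex surface, and in particular it is closed. It is $\C^\times$-invariant, because $f_2$ has weight $m-w_2=w_0+w_1$ by (\ref{CY}).

It follows that $\xi|_{\cF}$ is holomorphic, invariant and nowhere zero, and it annihilates $V$ and $R$. Hence it is the pull-back of a form $cb\,du$ on $E=\C/\Lambda$, where $u$ is the coordinate of $\C$ and the constant $b\ne0$ is independent of $c$. So $\xi_1$ and $\xi_2$ are closed on $N$, and $\xi_1\wedge\xi_2$ is the pull-back of an area form of $E$. From $\iota_R\kappa=m\re(i\xi)=-m\xi_2$ we get
$$
\iota_R\bigl((\xi_1+t\xi_2)\wedge\kappa\bigr)=m\,\xi_1\wedge\xi_2\ne0\quad\text{on }N .
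$$
Finally, $\xi_1+\xi_2=\re\bigl((1-i)cb\,du\bigr)$ runs through all non-zero translation invariant real 1-forms on $E$ as $c$ varies, and $dx$ is one of them.
\QED{link}

We fix this value of $c$. Then $dx\wedge\kappa\ne0$ on $N$, so $\kappa$ is an area form on each fibre of $x:N\to S^1$.

On the solid torus, $d\theta\wedge dx$ is non-zero on the leaves of $\F_R$ in a collar of the boundary. Orient $\F_R$ so that it is positive there. A partition of unity then gives a 2-form $\tau$ on $S^1\times D^2_{r_0}$ which is positive on all leaves and equals $d\theta\wedge dx$ for $r>r_0-\delta$, for some $0<\delta<r_0$.

\begin{prop}\label{tubeprop}{\rm\quad
The form $\beta_W=\pr^*\kappa+\pi^*\tau$ is symplectic on every leaf in $W$, including $\partial W$.}
\end{prop}

\pf
The first term is closed by Lemma \ref{link}. The second is closed on each leaf, being pulled back from a leaf of $\F_R$, which is a surface. Both terms come from 3-manifolds, so $\beta_W^2=2\,\pr^*\kappa\wedge\pi^*\tau$. This is a volume form on each leaf, since $\pr^*\kappa$ is an area form on the fibres of $\pi$ and $\tau$ is an area form on the leaves of $\F_R$.
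\QED{tubeprop}

\section{\large Leafwise Symplectic Structure on the Milnor Component}\label{outer}

\subsection{Main theorem}

\begin{thm}\label{main}{\rm\quad
For each polynomial $f$ of Section \ref{review}, the foliation $\La$ of $S^5$ has a smooth leafwise symplectic structure.}
\end{thm}

On $S^5\setminus N$ put
\begin{equation}\label{omega}
\omega=\kappa-d\log r\wedge\xi_1+d\theta\wedge\xi_2 .
\end{equation}
We shall use the following fact, whose proof is the short computation in Section \ref{natural}.

\begin{prop}\label{kernel}{\rm\quad
The form $\omega$ is closed, and its kernel at each point is the line spanned by $R$. Hence it is symplectic on every hypersurface of $S^5\setminus N$ transverse to $R$.}
\end{prop}

\subsection{Collapsing the tube}

\begin{lem}\label{flat}{\rm\quad
There is a smooth function $\rho$ on $[0,\infty)$ such that
$$
\begin{array}{ll}
\rho=0\quad(r\le r_0), &\qquad \rho'/\rho=1/g\quad(r_0<r<r_1),\\
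\rho'>0\quad(r>r_0), &\qquad \rho=r\quad(r\ge r_2).
\end{array}
$$}
\end{lem}

\pf
On $(r_0,r_1]$ set $\rho(r)=r_0\exp\int_{r_1}^r ds/g(s)$. Since $\rho(r_1)<r_2$, we can continue it with positive derivative so that $\rho=r$ for $r\ge r_2$. It remains to see that all derivatives $\rho^{(k)}$, $k\ge0$, tend to $0$ as $r\downarrow r_0$. By induction $\rho^{(k)}=p_k\,\rho/g^k$ on $(r_0,r_1)$, where $p_k$ is a polynomial in $g$ and its derivatives. As $g(r_0)=g'(r_0)=0$, for $r>r_0$ close to $r_0$ we have
$$
\bigl(\log(\rho/g^k)\bigr)'=\frac{1-kg'}{g}\ge\frac1{r-r_0}.
$$
Integration gives $\rho/g^k\to0$.
\QED{flat}

Define $\Phi:S^5\to S^5$ by
$$
\Phi(P,\,re^{i\theta})=(P,\,\rho(r)e^{i\theta})\quad\text{on }N\times D^2_\varepsilon ,
$$
and by the identity elsewhere. This map is smooth. It equals $\pr$ on $W$, and it sends $S^5\setminus W$ diffeomorphically onto $S^5\setminus N$.

\subsection{Proof of the main theorem}

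On $S^5\setminus W$ the foliation is given by $d\theta+(h/g)\,dr=0$, with $h/g$ extended by zero. Its image under $\Phi$ is therefore given by $d\theta+v(r)\,dr=0$ for some function $v$, and is transverse to $R$ by (\ref{hopf}). By Proposition \ref{kernel}, $\Phi^*\omega$ is symplectic on every leaf outside $W$. By Proposition \ref{tubeprop}, $\beta_W$ is symplectic on every leaf in $W$. We have only to show that the two fit together smoothly.

On the open neighbourhood $\{r_0-\delta<r<r_1\}$ of the compact leaf, take the smooth 2-form
$$
\beta=\Phi^*\kappa+d\theta\wedge\Phi^*(\xi_1+\xi_2).
$$
For $r\le r_0$ we have $\Phi=\pr$, so Lemma \ref{link} gives
$$
\beta=\pr^*\kappa+d\theta\wedge dx=\beta_W .
$$
For $r>r_0$ we have $\Phi^*d\theta=d\theta$ and $\Phi^*d\log r=d\log\rho=dr/g$, so (\ref{omega}) gives
$$
\beta-\Phi^*\omega=\frac1g\,(dr+g\,d\theta)\wedge\Phi^*\xi_1 .
$$
The right hand side vanishes on the leaves, because $dr+g\,d\theta$ defines $\La$ there. Thus $\beta_W$, $\beta$ and $\Phi^*\omega$ define a single smooth section of $\bigwedge^2T^*\La$, and it is symplectic on every leaf.
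\QED{main}

\section{\large Natural Symplectic Structure on the Milnor Fibres}\label{natural}

We prove Proposition \ref{kernel}. On $\{f\ne0\}\subset\C^3$ consider the holomorphic 2-form $\Omega=\iota_V\Theta/f$. Contracting (\ref{division}) with $V$ and dividing by $f$, we obtain
$$
\Omega=m\,\sigma-\frac{df}{f}\wedge\xi .
$$
Since $df/f=d\log r+i\,d\theta$ on $S^5\setminus N$, the form $\omega$ of (\ref{omega}) is the restriction of $\re\Omega$.

By (\ref{CY}) we have $d\iota_V\Theta=m\Theta$. Contracting $df\wedge\Theta=0$ with $V$ gives $df\wedge\iota_V\Theta=mf\Theta$. Therefore
$$
d\Omega=\frac{m\Theta}{f}-\frac{mf\Theta}{f^2}=0 .
$$

At each point $\Omega$ is a complex bilinear form with kernel $\C V$. A complex linear functional vanishes if its real part does, so $\re\Omega$ has the same kernel $\C V=\R V\oplus\R R$. As $TS^5$ is a complement of $\R V$ and contains $R$, the kernel of $\omega$ is $\R R$.
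\QED{kernel}

\section{\large Concluding Remarks}\label{remarks}

\subsection{End-periodic symplectic structures}

The proof above does not make the ends of the leaves exactly periodic. The existence of an end-periodic form, which is the main step in \cite{Mi1}, can nevertheless be read off from (\ref{omega}).

\begin{prop}\label{periodic}{\rm\quad
The Milnor fibre $F=\{\theta=0\}$ has a symplectic form which, far enough out on the end, is invariant under translation of $\log r$.}
\end{prop}

\pf
By (\ref{hopf}) and Proposition \ref{kernel}, $\omega|_F$ is symplectic. By Lemma \ref{link}, the translation invariant form
$$
\omega_0=\pr^*\kappa-d\log r\wedge\pr^*\xi_1
$$
is symplectic on the end $N\times(0,\varepsilon]$. On $N\times[0,\varepsilon]$ the form $\xi_1-\pr^*\xi_1$ is $r$ times a smooth form, modulo $dr$. Hence $\omega-\omega_0$ extends to a smooth closed form on $N\times[0,\varepsilon]$ whose pull-back to $N\times\{0\}$ is zero. Integration in $r$ gives $\omega-\omega_0=d\gamma$, where $\gamma$ and $d\gamma$ are $O(r)$ in a cylindrical metric with $|d\log r|=1$.

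Take a smooth function $\chi$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. The form $\omega_0+d\bigl(\chi(r/s)\gamma\bigr)$ equals $\omega$ for $r\ge s$, equals $\omega_0$ near $r=0$, and differs from $\omega_0$ by $O(s)$ for $r\le s$. So it is symplectic for small $s>0$.
\QED{periodic}

\subsection{Other singularities}

The equality (\ref{CY}) was used twice: for the invariance of $\sigma|_{\cF}$ and for $d\Omega=0$. Cusp singularities are not weighted homogeneous, and the argument does not apply to them as it stands. They lie outside Theorem A and are treated in \cite{Mo,Mi2,KKMM}.

\begin{thebibliography}{KKMM}

\bibitem[CG]{CG} G. R. Cavalcanti and M. Gualtieri, {\it Stable generalized complex structures}, Proc. London Math. Soc. {\bf 116} (2018), 1075--1111.

\bibitem[C]{C} M. Crainic, {\it Codimension one symplectic foliations}, abstract of a lecture at the Fields Institute, Toronto.

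\bibitem[KKMM]{KKMM} N. Kasuya, H. Kodama, Y. Mitsumatsu and A. Mori, {\it Lefschetz fibrations on the Milnor fibers of cusp and simple elliptic singularities}, arXiv:2111.00749.

\bibitem[L]{L} H. B. Lawson, Jr., {\it Codimension-one foliations of spheres}, Ann. of Math. {\bf 94} (1971), 494--503.

\bibitem[MV]{MV} L. Meersseman and A. Verjovsky, {\it On the moduli space of certain smooth codimension one foliations of the 5-sphere by complex surfaces}, arXiv:math/0411381.

\bibitem[Mi1]{Mi1} Y. Mitsumatsu, {\it Leafwise symplectic structures on Lawson's foliation}, J. Symplectic Geom. {\bf 16} (2018), 817--838; arXiv:1101.2319.

\bibitem[Mi2]{Mi2} Y. Mitsumatsu, {\it Modification of convex ends to cylindrical and symplectic foliations}, arXiv:2202.04556.

\bibitem[Mo]{Mo} A. Mori, {\it A note on Mitsumatsu's construction of a leafwise symplectic foliation}, arXiv:1202.0891.

\bibitem[OT]{OT} B. Osorno Torres, {\it Codimension-one symplectic foliations: constructions and examples}, Ph.D. thesis, Utrecht University, 2015.

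\bibitem[PW]{PW} \'A. del Pino and A. Witte, {\it Regularisation of Lie algebroids and applications}, arXiv:2211.14891.

\bibitem[T]{T} L. E. Toussaint, {\it Contact structures \& codimension-one symplectic foliations}, Ph.D. thesis, Utrecht University, 2020.

\bibitem[W]{W} A. Witte, {\it Constructions of symplectic foliations: a new view on the five-sphere}, Master's thesis, Utrecht University, 2017.

\end{thebibliography}

\end{document}
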